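\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,cite}
\usepackage{hyperref}

\newtheorem{tm}{Theorem}[section]
\newtheorem{lemma}[tm]{Lemma}
\newtheorem{prop}[tm]{Proposition}
\newtheorem{cor}[tm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\pln}{\cP_n}
\newcommand{\clO}{\overline{\Omega}}
\newcommand{\Di}{D_{\mathrm{int}}}
\newcommand{\Db}{D_{\mathrm{bd}}}
\newcommand{\mz}{Marcinkiewicz-\-Zygmund}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\begin{abstract}
We characterize the Marcinkiewicz-Zygmund families and the uniform
interpolating families for the polynomials in the weighted Bergman
spaces of an arbitrary bounded quasidisk. Each characterization consists
of a separation condition and two strict density inequalities. One
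density is hyperbolic, the other is taken near the boundary with respect
to the equilibrium measure. It follows that polynomials of degree $n$
can be sampled stably at $(1+\epsilon)n$ points, but never at $n+o(n)$
points.
\end{abstract}

\title[Density Theorems for Polynomials]{Density Theorems for
Marcinkiewicz-Zygmund Families in Bergman Spaces of Quasidisks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

We determine the sets on which polynomials can be sampled or
interpolated, uniformly in the degree, in the Bergman spaces of a large
class of planar domains. Let $\Omega\subseteq\bC$ be a bounded
\emph{quasidisk}, that is, the image of the unit disk $\bD$ under a
quasiconformal homeomorphism of $\bC$. Examples are the bounded simply
connected Lipschitz domains and fractal domains such as the von Koch
snowflake. Fix $\alpha\geq0$ and put $d(z)=\dist(z,\partial\Omega)$. The
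Bergman space $A^2_\alpha(\Omega)$ is the space of holomorphic functions
on $\Omega$ with
$$
\|f\|^2=\int_\Omega|f|^2\,d\mu<\infty,\qquad d\mu=d(z)^\alpha\,dA(z),
$$
where $dA$ is the area measure.

Let $\pln$ be the subspace of polynomials of degree at most $n$, and let
$k_n$ be its reproducing kernel. Finite sets $\Lambda_n\subseteq\clO$
form a \emph{\mz\ family} if there are $A,B>0$ such that, for all large $n$,
\begin{equation}\label{mz}
A\|p\|^2\leq\sum_{\lambda\in\Lambda_n}
\frac{|p(\lambda)|^2}{k_n(\lambda,\lambda)}\leq B\|p\|^2,\qquad p\in\pln .
\end{equation}
They form a \emph{uniform interpolating family} if there is $C>0$ such
that, for all large $n$ and all $c\in\ell^2(\Lambda_n)$, some $p\in\pln$
satisfies $p(\lambda)k_n(\lambda,\lambda)^{-1/2}=c_\lambda$ on
$\Lambda_n$ and $\|p\|\leq C\|c\|_2$.

Gr\"ochenig and Ortega-Cerd\`a studied \mz\ families in the Bergman space
of $\bD$~\cite{GOC21} and in the Fock space~\cite{GOC22}. They showed that
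suitable sections of a sampling set form such a family, and that weak
limits of such a family are sampling sets. In~\cite{GOC22} they name
the weighted Bergman spaces of general domains as the ultimate goal of
the theory. For quasidisks we give a complete answer, in the form of a
necessary and sufficient geometric condition.

This condition involves both the interior and the exterior Riemann map.
Let $\Phi$ map the exterior of $\Omega$ conformally onto the exterior of
$\bD$, with $\Phi(\infty)=\infty$. Since $\Omega$ is a quasidisk, we may
extend $\Phi$ to a quasiconformal homeomorphism of $\bC$. Put
$$
L_n=\{z:|\Phi(z)|=1+1/n\},\qquad\rho_n(z)=d(z)+\dist(z,L_n).
$$
We call $(\Lambda_n)$ \emph{separated} if there is $\eta>0$ such that
$|\lambda-\lambda'|\geq\eta\rho_n(\lambda)$ for all distinct
$\lambda,\lambda'\in\Lambda_n$ and all large $n$.

For $a,z\in\Omega$ let $[a,z]=|\varphi(z)|$ be the pseudohyperbolic
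distance, where $\varphi:\Omega\to\bD$ is conformal and $\varphi(a)=0$.
For a set $\Gamma$ write
$$
D(\Gamma,a,r)=\Big(\log\frac1{1-r}\Big)^{-1}
\sum_{\lambda\in\Gamma\cap\Omega,\ 1/2<[a,\lambda]<r}\log\frac1{[a,\lambda]} .
$$
The \emph{lower interior density} of the family is
$$
\Di^-=\liminf_{r\to1}\ \liminf_{n(1-|\Phi(a)|)\to\infty}D(\Lambda_n,a,r),
$$
where the inner limit is taken over pairs $(n,a)$ with $a\in\Omega$.
Near the boundary we use the boxes
$$
\cQ_n(\theta,R)=\Phi^{-1}\big(\{se^{it}:\ 1-2\pi R/n\leq s\leq1,\ \
\theta\leq t<\theta+2\pi R/n\}\big),
$$
which have equilibrium measure $R/n$. The \emph{lower boundary density} is
$$
\Db^-=\liminf_{R\to\infty}\ \liminf_{n\to\infty}\ \inf_\theta\
\frac{\#(\Lambda_n\cap\cQ_n(\theta,R))}{R} .
$$
The upper densities $\Di^+$ and $\Db^+$ are defined with $\limsup$ and
$\sup$. For separated families none of these numbers depends on the
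extension of $\Phi$ (see Section~2). Our main result is the following.

\begin{tm}\label{main1}
Let $\Omega$ be a bounded quasidisk and $\alpha\geq0$. Finite sets
$\Lambda_n\subseteq\clO$ form a \mz\ family for $\pln$ in
$A^2_\alpha(\Omega)$ if and only if $(\Lambda_n)$ is a finite union of
separated families and contains a separated subfamily with
$$
\Di^->\frac{\alpha+1}2\qquad\text{and}\qquad\Db^->1 .
$$
\end{tm}

For interpolation both inequalities are reversed.

\begin{tm}\label{main2}
Let $\Omega$ be a bounded quasidisk and $\alpha\geq0$. Finite sets
$\Lambda_n\subseteq\clO$ form a uniform interpolating family for $\pln$
in $A^2_\alpha(\Omega)$ if and only if $(\Lambda_n)$ is separated and
$$
\Di^+<\frac{\alpha+1}2\qquad\text{and}\qquad\Db^+<1 .
$$
\end{tm}

To our knowledge both theorems are new even for $\Omega=\bD$ and
$\alpha=0$. They also apply to every finite measure on $\clO$ that is
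comparable to $\mu$ outside a compact subset of $\Omega$, because the
maximum principle makes the two norms equivalent on polynomials. This
covers finitely connected domains whose outer boundary is a quasicircle.

The closest predecessor, besides \cite{GOC21,GOC22}, is Seip's description
of sampling and interpolation in $A^2_\alpha(\bD)$~\cite{Sei93}. It is the
source of the interior condition, but it cannot see the layer along
$\partial\Omega$ in which almost all of the $n+1$ degrees of freedom of
$\pln$ live. This layer resembles the unit circle with arc length, where
densities give necessary conditions and sufficient conditions, but no
characterization~\cite{OS07}. Indeed, the roots of unity of order $n+1$
form a \mz\ family on the circle, and the removal of one point destroys
this property. The critical case of the related Paley-Wiener problem
requires much finer tools~\cite{OCS02}. It is therefore remarkable that in
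the Bergman space the critical case $\Db^\pm=1$ is excluded, so that
densities tell the whole story.

Other related work concerns different settings. Density theorems for
entire functions with doubling Laplacian are proved in~\cite{MMO03}, and
necessary density conditions for positive line bundles
in~\cite{LOC16}. If the weights in \eqref{mz} may be chosen freely, then
sparsification~\cite{BSS12} yields sets of $(1+\epsilon)n$ points for any
measure, but it does not describe the admissible sets. For real
polynomials on symmetric convex bodies, Huang~\cite{Hua26} has recently
reduced sampling with asymptotically minimal cardinality to the existence
of Riesz bases of exponentials.

Our main tool is a local dimension count (Proposition~\ref{dim}). If a
measure induces a norm on $\pln$ that is equivalent to the Bergman norm,
then its Christoffel measure gives mass $R+o(R)$ to every box
$\cQ_n(\theta,R)$. This replaces Landau's trace
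argument~\cite{Lan67} and needs no off-diagonal estimate for $k_n$. It
rests on an exact identity that is a version, for arbitrary measures, of
Ward's equation from random matrix theory~\cite{AKM19}. The strict
inequalities then come from the interior. No set is both sampling and
interpolating for $A^2_\alpha(\bD)$, and this forces a definite surplus or
deficit of points in every large box. We also use several classical
ideas: Beurling's weak limits~\cite{Beu89}, Jensen's formula in the manner
of \cite{Sei93,BOC95,Lue00}, Peetre's maximal function~\cite{Pee75},
Dzyadyk's polynomial kernels~\cite{ABD95}, and the Farrell-Markushevich
proof of the density of polynomials~\cite{Gai87}.

As a consequence we obtain the optimal cardinalities, and an exact form of
the construction in~\cite{GOC21} on every quasidisk.

\begin{cor}\label{main3}
(i) For every $\epsilon>0$ there are \mz\ families with
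$\#\Lambda_n\leq(1+\epsilon)n$ and uniform interpolating families with
$\#\Lambda_n\geq(1-\epsilon)n$ for large $n$.

(ii) Every \mz\ family satisfies $\liminf\#\Lambda_n/n>1$, and every
uniform interpolating family satisfies $\limsup\#\Lambda_n/n<1$.

(iii) Let $\Lambda$ be a hyperbolically separated sampling set for
$A^2_\alpha(\Omega)$. The sections
$\{\lambda\in\Lambda:1-|\Phi(\lambda)|\geq c/n\}$ form a \mz\ family if
and only if their lower boundary density exceeds $1$. This holds for small
$c>0$ and fails for large $c$.
\end{cor}

\textbf{Outlook.} We do not treat domains with cusps, exponents
$\alpha<0$, or $L^p$-norms. The problem of~\cite{GOC22} in several complex
variables is not addressed here. There a characterization by densities
alone is not to be expected.

Section~2 describes the geometry and two kinds of weak limits, and
Section~3 contains the estimates for polynomials. The two directions of
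Theorem~\ref{main1} are proved in Sections~4 and~5. Section~6 is devoted
to Theorem~\ref{main2} and Section~7 to Corollary~\ref{main3}. Two
elementary lemmas about densities are proved in the appendix.

\section{Bergman space of a quasidisk}

Throughout $n$ is large and $\gamma=\alpha+2$. The constants in
$\lesssim$ and $\asymp$ may depend on $\Omega$, $\alpha$, the constants of
the family, and parameters fixed beforehand, but never on $n$. We write
$\Psi=\Phi^{-1}$, and $g=\log^+|\Phi|$ for the Green function. The
equilibrium measure $\omega$ is the image of $dt/2\pi$ under
$t\mapsto\Psi(e^{it})$, and $\Delta g=2\pi\omega$. The boundary layer of
width $T$ is
$$
S_n(T)=\{z\in\clO:n(1-|\Phi(z)|)\leq T\}.
$$

\emph{Geometry.} Quasiconformal maps of the plane are
quasisymmetric~\cite[Ch.~3]{AIM09}. Thus there is $\beta\in(0,1]$ such
that, for $F=\Phi$ and $F=\Psi$,
\begin{equation}\label{qs}
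\frac{|F(a)-F(b)|}{|F(a)-F(c)|}\lesssim\max(t^\beta,t^{1/\beta}),
\qquad t=\frac{|a-b|}{|a-c|}.
\end{equation}
Put $h_n(z)=\big|1-|\Phi(z)|\big|+1/n$. By \eqref{qs},
$\rho_n(z)\asymp|z'-z|$ whenever $|\Phi(z')-\Phi(z)|\asymp h_n(z)$. Hence
\begin{equation}\label{geo}
\min(t^\beta,t^{1/\beta})\lesssim\frac{|z'-z|}{\rho_n(z)}
\lesssim\max(t^\beta,t^{1/\beta}),\qquad
t=\frac{|\Phi(z')-\Phi(z)|}{h_n(z)} .
\end{equation}
The same holds in $\Omega$ with $d$ and $1-|\Phi|$ in place of $\rho_n$
and $h_n$. In particular, $\rho_n\asymp d$ on $\Omega\setminus S_n(1)$,
and $\rho_n(z)\asymp\rho_m(z)$ if $h_n(z)\asymp h_m(z)$. Since $\rho_n$ is
$2$-Lipschitz,
\begin{equation}\label{slow}
\rho_n(z')\lesssim\rho_n(z)\,(1+n|\Phi(z')-\Phi(z)|)^{1/\beta}.
\end{equation}
Koebe's distortion theorem and \eqref{qs} show that, for fixed $r<1$ and
$[a,z]\leq r$,
\begin{equation}\label{koebe}
1-|\Phi(z)|\asymp1-|\Phi(a)|,\qquad|\Phi(z)-\Phi(a)|\lesssim1-|\Phi(a)| .
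\end{equation}

If $(\Lambda_n)$ is separated and $I$ is an interval of length $s/n$, then
\eqref{geo} and a comparison of areas give
\begin{equation}\label{count}
\#\{\lambda\in\Lambda_n:\ 2^i\leq nh_n(\lambda)<2^{i+1},\
\arg\Phi(\lambda)\in I\}\lesssim1+s2^{-i}.
\end{equation}
Two quasiconformal extensions of $\Phi$ differ by $O(1-|\Phi|)$, and the
corresponding functions $1-|\Phi|$ are comparable. By \eqref{count} a
change of extension alters the number of points in a box by $O(\log R)$.
So it does not affect the densities.

\emph{Seip's theorem.} We give $A^2_\alpha(\bD)$ the weight
$(1-|u|^2)^\alpha$. If $\varphi:\Omega\to\bD$ is conformal, then
$$
Uf=(f\circ\varphi^{-1})\,\big((\varphi^{-1})'\big)^{\gamma/2}
$$
maps $A^2_\alpha(\Omega)$ onto $A^2_\alpha(\bD)$. By Koebe's theorem,
$\|Uf\|\asymp\|f\|$ and
$|Uf(\varphi(z))|^2(1-|\varphi(z)|^2)^\gamma\asymp|f(z)|^2d(z)^\gamma$,
with constants that depend only on $\alpha$. A hyperbolically separated
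set $\Gamma\subseteq\bD$ is \emph{sampling} if the map
$f\mapsto(f(\lambda)(1-|\lambda|^2)^{\gamma/2})_{\lambda\in\Gamma}$ from
$A^2_\alpha(\bD)$ to $\ell^2(\Gamma)$ is bounded below, and
\emph{interpolating} if this map is onto. With the pseudohyperbolic
distance of $\bD$, put
$$
D^-(\Gamma)=\liminf_{r\to1}\inf_aD(\Gamma,a,r),\qquad
D^+(\Gamma)=\limsup_{r\to1}\sup_aD(\Gamma,a,r).
$$

\begin{tm}[Seip \cite{Sei93}, see also {\cite[Ch.~5]{HKZ00}}]\label{seip}
A hyperbolically separated set $\Gamma\subseteq\bD$ is sampling for
$A^2_\alpha(\bD)$ if and only if $D^-(\Gamma)>(\alpha+1)/2$. It is
interpolating if and only if $D^+(\Gamma)<(\alpha+1)/2$. In particular, it
cannot be both.
\end{tm}

\emph{Interior limits.} Let $(\Lambda_n)$ be separated. Suppose that
$a_k\in\Omega$ and $n_k(1-|\Phi(a_k)|)\to\infty$. Let
$\varphi_k:\Omega\to\bD$ be conformal with $\varphi_k(a_k)=0$, and let
$U_k$ be the associated operators. The sets
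$\varphi_k(\Lambda_{n_k}\cap\Omega)$ are uniformly separated in the
hyperbolic metric, so a subsequence converges locally to a set
$\Gamma\subseteq\bD$. We call $\Gamma$ an \emph{interior limit} at
$(n_k,a_k)$. The collection $\cW$ of all interior limits is compact by a
diagonal argument, and it is invariant under $\mathrm{Aut}(\bD)$ by
\eqref{koebe}.

\begin{lemma}\label{unif}
(i) If $D^-(\Gamma)>\theta$ for all $\Gamma\in\cW$, then $\Di^->\theta$.
If $D^+(\Gamma)<\theta$ for all $\Gamma\in\cW$, then $\Di^+<\theta$.

(ii) Assume that $\Di^+<(\alpha+1)/2$. Let $\Gamma_k\subseteq\bD$ be
uniformly separated finite sets. Suppose that every subsequential limit of
sets $M_k(\Gamma_k)$, $M_k\in\mathrm{Aut}(\bD)$, is contained in a member
of $\cW$. Then, for large $k$, the sets $\Gamma_k$ are interpolating for
$A^2_\alpha(\bD)$ with a common constant.
\end{lemma}

\emph{Boundary limits.} Given $|w|=1$ and $n$, we use the affine
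coordinate
\begin{equation}\label{coord}
z\longmapsto\frac{z-\Psi(w)}{\Psi((1+1/n)w)-\Psi(w)} ,
\end{equation}
whose unit of length is comparable to $\rho_n(\Psi(w))$. In this
coordinate the maps $\zeta\mapsto\Psi((1+\zeta/n)w)$ fix $0$ and $1$ and
satisfy \eqref{qs}. So every sequence of pairs $(n,w)$ with $n\to\infty$
has a subsequence along which these maps and their inverses converge
locally uniformly, to a quasisymmetric homeomorphism $\psi$ of $\bC$ and
its inverse. Then $ng$ converges locally uniformly to
$G=\max(\mathrm{Re}\,\psi^{-1},0)$, and $n\omega$ converges vaguely to the
image $\omega_\infty$ of $dt/2\pi$ under $t\mapsto\psi(it)$. Hence
$\Delta G=2\pi\omega_\infty$. If $(\Lambda_n)$ is separated, we may also
assume that $\Lambda_n$ converges locally to a discrete set $\Gamma$, and
no two points merge. We call this a \emph{boundary limit}.

For a measure or a discrete set $\sigma$ put
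$N(\sigma,r)=\int_1^r\sigma(B(0,t))\,dt/t$. The mean of $G$ over the
circle $|z|=r$ equals $N(\omega_\infty,r)+O(1)$.

\begin{lemma}\label{jensen}
For every boundary limit of a separated family we have
$N(\omega_\infty,r)\gtrsim r^\beta$ for large $r$, and
$$
\Db^-\leq\liminf_{r\to\infty}\frac{N(\Gamma,r)}{N(\omega_\infty,r)}
\leq\limsup_{r\to\infty}\frac{N(\Gamma,r)}{N(\omega_\infty,r)}\leq\Db^+ .
$$
\end{lemma}

Lemmas~\ref{unif} and~\ref{jensen} are proved in the appendix.

\section{Estimates for polynomials and the reproducing kernel}

We begin with peak polynomials that nearly attain the Bernstein-Walsh
bound $|p(\zeta)|\leq e^{ng(\zeta)}\max_{\clO}|p|$.

\begin{lemma}\label{peak}
Fix $0<\delta<1$ and an integer $M\geq0$. If $|\Phi(\zeta)|\leq2$, there
is $q\in\pln$ with $q(\zeta)=1$ and
$$
|q(z)|\lesssim e^{-(1-\delta)ng(\zeta)}
\Big(1+\frac{|z-\zeta|}{\rho_n(\zeta)}\Big)^{-M},\qquad z\in\clO .
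$$
\end{lemma}

\begin{proof}
Write $\Phi(\zeta)=|\Phi(\zeta)|w_0$ with $|w_0|=1$. We first treat $M=0$,
without any restriction on $\zeta$. When $ng(\zeta)$ is bounded we take
$q=1$, so assume that it is large. Choose a smooth function $\chi\geq0$,
$\chi\not\equiv0$, supported in $(1-\delta,1)$, and put
$V(w)=n^{-1}\sum_k\chi(k/n)(w/w_0)^k$. Two summations by parts give
$|V(w)|\lesssim(1+n|w-w_0|)^{-2}$ for $|w|=1+1/n$. Let $P\in\pln$ be the
polynomial part of $V\circ\Phi$ at infinity, and let
$$
J(z)=\frac1{2\pi i}\int_{|w|=1+1/n}V(w)\frac{\Psi'(w)}{\Psi(w)-z}\,dw .
$$
Then $P=J$ on $\clO$ and $P=V\circ\Phi+J$ outside $L_n$. Suppose that
$z\in\clO$ or $|\Phi(z)|\geq1+2/n$. Then $\Psi$ is univalent and omits $z$
on $B(w,1/n)$, so $|\Psi'(w)|\leq4n|\Psi(w)-z|$ by Koebe's theorem.
Therefore $|J(z)|\lesssim1$. Since
$V(\Phi(\zeta))\gtrsim e^{(1-\delta)ng(\zeta)}$, we may take $q=P/P(\zeta)$.

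Now let $M\geq1$, $m=\lfloor\delta n/M\rfloor$ and
$\zeta'=\Psi((1+th_n(\zeta))w_0)$, with a large constant $t$. The first
step gives $P\in\cP_m$ with $P(\zeta')=1$ and
$|P|\lesssim e^{-mg(\zeta')/2}$ on $\clO$. Since $1/n\leq h_n(\zeta)\leq2$,
the quantity $m(g(\zeta')/2-g(\zeta))$ is as large as we wish when $t$ is
large. By the Bernstein-Walsh inequality we may thus arrange that
$|P|\leq1/2$ on $\clO\cup\{\zeta\}$. On this set the polynomial
$P_1(z)=(1-P(z))/(\zeta'-z)$ satisfies $|P_1(z)|\asymp|\zeta'-z|^{-1}$. By
\eqref{qs}, $|\zeta'-\zeta|\asymp\rho_n(\zeta)$ and
$|\zeta'-z|\gtrsim\rho_n(\zeta)+|z-\zeta|$ for $z\in\clO$. So
$(P_1/P_1(\zeta))^M$ has degree at most $\delta n$ and the required decay.
Multiply it by the polynomial from the first step of degree
$\lfloor(1-\delta)n\rfloor$, and rename $\delta$.
\end{proof}

Because $\alpha\geq0$ and $d(z)\leq\rho_n(\zeta)+|z-\zeta|$, we have
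\begin{equation}\label{int}
\int_\Omega\Big(1+\frac{|z-\zeta|}{\rho_n(\zeta)}\Big)^{-M}d\mu(z)
\lesssim\rho_n(\zeta)^\gamma\qquad\text{for }M>\gamma .
\end{equation}

Next we introduce a norm on the boundary. Put $w_j=e^{2\pi ij/n}$ and
$r_j=\rho_n(\Psi(w_j))$. For $p\in\pln$ let $s_j$ be the maximum of
$|p(\Psi(w_je^{it}))|$ over $|t|\leq\pi/n$. Fix an integer
$M_0>1+\gamma/\beta$ and set
$$
\|p\|_\partial^2=\sum_{j=1}^nr_j^\gamma s_j^2,\qquad
p_j^*=\max_k\ s_k(1+|j-k|)^{-M_0},
$$
where $|j-k|$ is the distance modulo $n$. By \eqref{slow},
\begin{equation}\label{max}
\sum_jr_j^\gamma(p_j^*)^2\leq\sum_ks_k^2\sum_jr_j^\gamma(1+|j-k|)^{-2M_0}
\lesssim\|p\|_\partial^2 .
\end{equation}

\begin{lemma}\label{growth}
There is $M_1$ such that, for all $p\in\pln$, all $j$ and all $z\in\bC$,
$$
|p(z)|\lesssim p_j^*\,(1+n|\Phi(z)-w_j|)^{M_1}e^{ng(z)} .
$$
\end{lemma}

\begin{proof}
On $\partial\Omega$ this holds with exponent $M_0$ by definition. For
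$|w|\geq1$ the function $E(w)=1+n(w/w_j-1)$ satisfies
$|E(w)|\asymp1+n|w-w_j|$. The maximum principle for
$p(\Psi(w))w^{-n}E(w)^{-M_0}$ gives the estimate outside $\Omega$. For the
interior put $\zeta=\Psi((1+1/n)w_j)$. By \eqref{geo}, on $\clO$ the
quotient $|z-\zeta|/r_j$ lies between constant multiples of
$(1+n|\Phi(z)-w_j|)^\beta$ and $(1+n|\Phi(z)-w_j|)^{1/\beta}$. Apply the
maximum principle in $\Omega$ to $p(z)(z-\zeta)^{-M}$, with an integer
$M\geq M_0/\beta$.
\end{proof}

\begin{lemma}\label{bern}
For $p\in\pln$ and fixed $T$,
$$
\int_{S_n(T)}|p|^2d\mu\lesssim\|p\|_\partial^2\lesssim\int_{S_n(3)}|p|^2d\mu .
$$
\end{lemma}

\begin{proof}
The layer $S_n(T)$ is covered by the sets $\Psi(B(w_j,(T+4)/n))$, which
have $\mu$-measure $O(r_j^\gamma)$. So the first inequality follows from
Lemma~\ref{growth} and \eqref{max}.

The sets $E_j=\Psi(B((1-2/n)w_j,1/n))$ are disjoint subsets of $S_n(3)$.
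We claim that for every $\eta>0$ there is $C$ such that, for large $n$,
\begin{equation}\label{local}
s_j^2\leq\eta(p_j^*)^2+Cr_j^{-\gamma}\int_{E_j}|p|^2d\mu .
\end{equation}
Otherwise there is a sequence of polynomials, with $n\to\infty$, for which
$p_j^*=1$, $s_j^2>\eta$ and $r_j^{-\gamma}\int_{E_j}|p|^2d\mu\to0$. Pass
to the coordinate \eqref{coord} with $w=w_j$. By Lemma~\ref{growth} a
subsequence converges locally uniformly to an entire function $f$ with
\begin{equation}\label{limf}
f\not\equiv0,\qquad\log|f(z)|\leq G(z)+C\log(2+|z|).
\end{equation}
Since $d\asymp r_j$ on a fixed smaller disk in $E_j$, the function $f$
vanishes on an open set. This contradiction proves \eqref{local}. Now
multiply \eqref{local} by $r_j^\gamma$ and sum over $j$. For small $\eta$
the first term on the right is absorbed by \eqref{max}.
\end{proof}

\begin{prop}\label{kernel}
There is $c_0>0$ such that the following statements hold.

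(i) If $(\Lambda_n)$ is separated and $p\in\pln$, then
$$
\sum_{\lambda\in\Lambda_n}\rho_n(\lambda)^\gamma
\sup_{B(\lambda,c_0\rho_n(\lambda))}|p|^2\lesssim\int_{E}|p|^2d\mu\leq\|p\|^2,
$$
where $E$ is the union of $S_n(3)$ and the disks $B(\lambda,d(\lambda)/2)$,
$\lambda\in\Lambda_n\setminus S_n(1)$.

(ii) We have $k_n(z,z)\asymp\rho_n(z)^{-\gamma}$ for $z\in\clO$.

(iii) Let $R\geq2$ and $0<\delta<1$. If $n$ is large and
$|\Phi(\zeta)-w_j|\leq R/n$, then
$$
\big|\log(r_j^\gamma k_n(\zeta,\zeta))-2ng(\zeta)\big|
\leq2\delta R+C_\delta\log R .
$$

(iv) If measures $\nu_n$ on $\clO$ satisfy
$\int|p|^2d\nu_n\lesssim\|p\|^2$ on $\pln$, then
$\nu_n(B(z,c_0\rho_n(z)))\lesssim\rho_n(z)^\gamma$ for $z\in\clO$.
\end{prop}

\begin{proof}
Choose $c_0$ so small that $c_0\rho_n\leq d/4$ on $\Omega\setminus S_n(1)$.
For the points outside $S_n(1)$, (i) follows from the submean value
inequality and the bounded overlap of the disks. For the points in
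$S_n(1)$ it follows from Lemma~\ref{growth}, \eqref{max} and
Lemma~\ref{bern}.

Recall that $k_n(\zeta,\zeta)=\max|p(\zeta)|^2/\|p\|^2$. The upper bound
in (ii) is (i) for a single point. The upper bound for $k_n$ in (iii)
follows from Lemma~\ref{growth} and $r_j^\gamma(p_j^*)^2\lesssim\|p\|^2$.
Lemma~\ref{peak} and \eqref{int} give
$k_n(\zeta,\zeta)\gtrsim e^{2(1-\delta)ng(\zeta)}\rho_n(\zeta)^{-\gamma}$.
Together with \eqref{slow} this proves both lower bounds.

Finally, let $q$ be the peak polynomial at $z\in\clO$, so that
$\|q\|^2\lesssim\rho_n(z)^\gamma$. By (i) and Cauchy's estimate,
$|q|\geq1/2$ on $B(z,c_0\rho_n(z))$ after a further reduction of $c_0$.
This gives (iv).
\end{proof}

Away from the boundary layer, $\pln$ behaves like the full Bergman space.
To make this precise, let $\Omega_m$ be the domain bounded by $L_m$.

\begin{lemma}\label{approx}
There is $c>0$ such that, for large $m$, $n\geq m$ and
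$f\in A^2_\alpha(\Omega_m)$, some $p\in\pln$ satisfies
$\|f-p\|\lesssim e^{-cn/m}\|f\|_{A^2_\alpha(\Omega_m)}$.
\end{lemma}

\begin{proof}
For $\zeta=\Psi(w)\in L_{2m}$ the numbers $\rho_n(\zeta)$,
$\rho_m(\zeta)$, $d(\zeta)$, $\dist(\zeta,L_m)$ and $|\Psi'(w)|/m$ are
comparable. Let $q_\zeta\in\pln$ be the polynomial of Lemma~\ref{peak},
with large $M$. By compactness we may choose it piecewise continuously in
$\zeta$. Put
$$
p(z)=\frac1{2\pi i}\int_{L_{2m}}f(\zeta)\frac{1-q_\zeta(z)}{\zeta-z}\,d\zeta .
$$
Then $p\in\pln$, and Cauchy's formula gives, for $z\in\Omega$,
$$
|f(z)-p(z)|\lesssim e^{-cn/m}\int_{|w|=1+1/(2m)}|f(\zeta)|
\Big(1+\frac{|z-\zeta|}{\rho_m(\zeta)}\Big)^{-M}m\,|dw| .
$$
Without the factor $|f(\zeta)|$ the integral is bounded, by \eqref{geo}.
The Cauchy-Schwarz inequality and \eqref{int} now yield
$$
\|f-p\|^2\lesssim e^{-2cn/m}\int_{|w|=1+1/(2m)}|f(\zeta)|^2
\rho_m(\zeta)^\gamma\,m\,|dw| .
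$$
By the submean value inequality the last integral is at most a constant
times $\|f\|^2_{A^2_\alpha(\Omega_m)}$.
\end{proof}

\begin{lemma}\label{interior}
Let $\Gamma$ be an interior limit of a separated family at $(n_k,a_k)$.

(i) Suppose that $m_k(1-|\Phi(a_k)|)\to\infty$. Let
$\tilde\varphi_k:\Omega_{m_k}\to\bD$ be conformal, with
$\tilde\varphi_k(a_k)=0$ and $\tilde\varphi_k'(a_k)/\varphi_k'(a_k)>0$.
Then $\tilde\varphi_k\circ\varphi_k^{-1}$ tends to the identity, locally
uniformly in $\bD$.

(ii) For each $f\in A^2_\alpha(\bD)$ there are $p_k\in\cP_{n_k}$ with
$U_kp_k\to f$ in norm. They satisfy
$$
\limsup_{k\to\infty}\sum_{\lambda\in\Lambda_{n_k}}
\frac{|p_k(\lambda)|^2}{k_{n_k}(\lambda,\lambda)}
\lesssim\sum_{\lambda\in\Gamma}|f(\lambda)|^2(1-|\lambda|^2)^\gamma .
$$
\end{lemma}

\begin{proof}
(i) Put $\phi_k=\tilde\varphi_k\circ\varphi_k^{-1}$. By \eqref{geo},
$|z-a_k|/\dist(z,L_{m_k})\to\infty$ uniformly for $z\in\partial\Omega$. By
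Koebe's theorem, a hyperbolic disk of $\Omega_{m_k}$ with center $a_k$ and
fixed radius therefore lies in $\Omega$ for large $k$. So $\phi_k(\bD)$
eventually contains any compact subset of $\bD$. The Schwarz lemma gives
$\phi_k'(0)\to1$, and (i) follows.

(ii) Choose $m_k$ as in (i) with $n_k/m_k\to\infty$. The functions
$f_k=(f\circ\tilde\varphi_k)(\tilde\varphi_k')^{\gamma/2}$ have bounded
norms in $A^2_\alpha(\Omega_{m_k})$. With suitable branches,
$U_kf_k=(f\circ\phi_k)(\phi_k')^{\gamma/2}$ tends to $f$ locally
uniformly. Since $\alpha\geq0$, the Schwarz-Pick lemma and a change of
variables give $\|U_kf_k\|\leq\|f\|$. Hence $U_kf_k\to f$ in norm. Let
$p_k$ be the approximation of $f_k$ from Lemma~\ref{approx}.

For fixed $r<1$, the terms with $[a_k,\lambda]\leq r$ are controlled by
locally uniform convergence and Proposition~\ref{kernel}(ii). By
Proposition~\ref{kernel}(i) and \eqref{koebe}, the other terms contribute
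at most $C\int_{[a_k,z]>r'}|p_k|^2d\mu$ for large $k$, where $r'\to1$ as
$r\to1$. This is uniformly small for $r$ near $1$, because $U_kp_k$
converges in norm.
\end{proof}

\section{Density implies \mz\ inequalities}

Each of the two densities controls its own part of the norm. We start with
the boundary.

\begin{prop}\label{bdsamp}
If $(\Lambda_n)$ is separated and $\Db^->1$, then
$$
\|p\|_\partial^2\lesssim\sum_{\lambda\in\Lambda_n}
\rho_n(\lambda)^\gamma|p(\lambda)|^2,\qquad p\in\pln .
$$
\end{prop}

\begin{proof}
We claim that for every $\eta>0$ there is $T$ such that, for large $n$,
\begin{equation}\label{local2}
s_j^2\leq\eta(p_j^*)^2+T\sum_{\lambda\in\Lambda_n,\
|\Phi(\lambda)-w_j|\leq T/n}|p(\lambda)|^2 .
\end{equation}
If not, we normalize counterexamples by $p_j^*=1$ and let $T,n\to\infty$.
As in the proof of \eqref{local}, we obtain a boundary limit $\Gamma$ and
an entire function $f$ that satisfies \eqref{limf} and vanishes on
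$\Gamma$. Jensen's formula gives
$N(\Gamma,r)\leq N(\omega_\infty,r)+O(\log r)$. This contradicts
Lemma~\ref{jensen}.

Multiply \eqref{local2} by $r_j^\gamma$ and sum over $j$. Each $\lambda$
occurs for a bounded number of indices $j$, and for these
$r_j\asymp\rho_n(\lambda)$. For small $\eta$ the claim follows from
\eqref{max}.
\end{proof}

\begin{prop}\label{intsamp}
If $(\Lambda_n)$ is separated and $\Di^->(\alpha+1)/2$, there is $T$ such
that
$$
\|p\|^2\lesssim\int_{S_n(T)}|p|^2d\mu+\sum_{\lambda\in\Lambda_n}
\rho_n(\lambda)^\gamma|p(\lambda)|^2,\qquad p\in\pln .
$$
\end{prop}

\begin{proof}
Fix a conformal map $\varphi:\Omega\to\bD$, and put $f=Up$ and
$\Gamma=\varphi(\Lambda_n\cap\Omega)$. For $a\in\bD$ let
$$
\Sigma(a)=\sum_{\lambda\in\Gamma,\ 1/2<[a,\lambda]<r}\log\frac r{[a,\lambda]} .
$$
This sum has $O(1/(1-r))$ terms, so it differs from
$D(\Gamma,a,r)\log\frac1{1-r}$ by $O(1)$. By hypothesis we can therefore
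fix $r$, and then $T$, such that
\begin{equation}\label{half}
2e^{-2\Sigma(a)}(1-r^2)^{-\alpha-1}\leq\tfrac12\qquad
\text{for }a\in X:=\varphi(\Omega\setminus S_n(T)).
\end{equation}

Suppose first that $a=0$. Let $P$ be the Lagrange polynomial of $f$ at the
points of $\Gamma$ with $1/2<|\lambda|<r$. These points are separated and
bounded in number, so $|P|^2\lesssim\sum_{|\lambda|<r}|f(\lambda)|^2$ on
$\bD$. Divide $f-P$ by the Blaschke product of these points in the disk
$|u|<r$. That product has modulus $e^{-\Sigma(0)}$ at the origin, and we
obtain
$$
|f(0)|^2\leq2e^{-2\Sigma(0)}\int_0^{2\pi}|f(re^{it})|^2\frac{dt}{2\pi}
+C\sum_{\lambda\in\Gamma,\ |\lambda|<r}|f(\lambda)|^2 .
$$
Let $F(u)=|f(u)|^2(1-|u|^2)^{\alpha+1}$, and let $\mathcal M F(a)$ be the
invariant mean of $F$ over the circle $[a,\cdot]=r$. Apply the last
inequality to $(f\circ M)(M')^{(\alpha+1)/2}$, where
$M\in\mathrm{Aut}(\bD)$ and $M(0)=a$. By \eqref{half},
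$$
F(a)\leq\tfrac12\mathcal MF(a)+C\sum_{\lambda\in\Gamma,\ [a,\lambda]<r}
F(\lambda),\qquad a\in X .
$$
Multiply by $v(a)=1-|a|^2$ and integrate over $X$ with respect to the
invariant measure $\tau$. The operator $\mathcal M$ is symmetric with
respect to $\tau$, and $\mathcal Mv\leq v$ because $v$ is superharmonic.
Thus
$$
\int_XFv\,d\tau\leq\frac12\int_\bD Fv\,d\tau
+C\sum_{\lambda\in\Gamma}F(\lambda)v(\lambda).
$$
Now $Fv\,d\tau$ is a constant multiple of $|f|^2(1-|u|^2)^\alpha dA$, and
$Fv=|f|^2(1-|u|^2)^\gamma$. Add the integral over $\bD\setminus X$ to both
sides, absorb the first term on the right, and return to $\Omega$, using
$d\leq\rho_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}, sufficiency]
By Proposition~\ref{kernel}(ii) the weights in \eqref{mz} are comparable
to $\rho_n(\lambda)^\gamma$. The upper inequality is
Proposition~\ref{kernel}(i). For the lower inequality we apply
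Proposition~\ref{intsamp}, Lemma~\ref{bern} and Proposition~\ref{bdsamp},
in this order, to the separated subfamily.
\end{proof}

\section{\mz\ inequalities imply density}

We first count dimensions locally. The following identity holds for any
compactly supported measure.

\begin{lemma}\label{ward}
Let $\nu$ be a finite positive measure with compact support that induces a
norm on $\pln$, and let $K$ be the reproducing kernel of $\pln$ in
$L^2(\nu)$. For almost every $\zeta\in\bC$,
$$
\int\frac{K(z,z)}{\zeta-z}\,d\nu(z)=\frac{\partial}{\partial\zeta}\log
K(\zeta,\zeta)+\int\frac{|K(z,\zeta)|^2}{K(\zeta,\zeta)}\,
\frac{d\nu(z)}{\zeta-z} .
$$
\end{lemma}

\begin{proof}
Let $\int|\zeta-z|^{-1}d\nu(z)<\infty$. Choose an orthonormal basis
$e_0,\dots,e_n$ with $e_0=K(\cdot,\zeta)/K(\zeta,\zeta)^{1/2}$. Then
$e_k(\zeta)=0$ for $k\geq1$. The operator $Xp=(p-p(\zeta))/(z-\zeta)$
lowers the degree, so its trace is zero. Consequently
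$$
\sum_{k=1}^n\int\frac{|e_k|^2}{\zeta-z}\,d\nu
=-\sum_{k=1}^n\langle Xe_k,e_k\rangle=\langle Xe_0,e_0\rangle
=\frac{e_0'(\zeta)}{e_0(\zeta)}
=\frac{\partial}{\partial\zeta}\log K(\zeta,\zeta).
$$
Adding the term $k=0$ gives the identity.
\end{proof}

\begin{prop}\label{dim}
Let $\nu_n$ be finite positive measures on $\clO$ with
$\int|p|^2d\nu_n\asymp\|p\|^2$ for $p\in\pln$. Let $K_n$ be the
reproducing kernel of $\pln$ in $L^2(\nu_n)$, and put
$d\sigma_n=K_n(z,z)\,d\nu_n$. Then
$$
\lim_{R\to\infty}\ \limsup_{n\to\infty}\ \sup_\theta
\Big|\frac{\sigma_n(\cQ_n(\theta,R))}{R}-1\Big|=0 .
$$
\end{prop}

\begin{proof}
The equivalence of the norms gives $K_n(z,z)\asymp k_n(z,z)$ on $\bC$. By
Proposition~\ref{kernel}(ii) and (iv),
$\sigma_n(B(z,c_0\rho_n(z)))\lesssim1$ for $z\in\clO$. So the
$\sigma_n$-measure of a set is dominated by the cardinality of a maximal
separated subset, and it can be estimated by \eqref{count}.

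Let $E=\Psi(E')$, where $E'$ is the polar rectangle
$\{se^{it}:|s-1|\leq2\pi R/n,\ \theta\leq t<\theta+2\pi R/n\}$. Thus
$E\cap\clO=\cQ_n(\theta,R)$. Put $r=\diam E$, fix a small $\eta>0$, and
let $\chi$ be the indicator function of $E$ mollified at the scale
$\eta r$. By \eqref{qs}, $\chi$ differs from the indicator only at points
whose $\Phi$-images lie within $C\eta^\beta R/n$ of $\partial E'$. Hence
\begin{equation}\label{smooth}
\Big|\int\chi\,d\sigma_n-\sigma_n(E)\Big|+\Big|n\int\chi\,d\omega-R\Big|
\lesssim\eta^\beta R+\log R .
\end{equation}
The $2r$-neighborhood of $E$ is mapped by $\Phi$ into a disk
$B(w_j,CR/n)$, and so its $\sigma_n$-measure is $O(R)$.

We multiply the identity of Lemma~\ref{ward} by
$-\pi^{-1}\bar\partial\chi(\zeta)$ and integrate over $\bC$. By the
Cauchy-Pompeiu formula and $\Delta g=2\pi\omega$,
\begin{equation}\label{split}
\int\chi\,d\sigma_n-n\int\chi\,d\omega=\frac1{4\pi}\int\Delta\chi\,
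\big(\log(r_j^\gamma K_n(\zeta,\zeta))-2ng(\zeta)\big)\,dA(\zeta)+\mathcal E,
\end{equation}
where
$$
|\mathcal E|\lesssim\frac1{\eta r}\int_{\mathrm{supp}\,\chi}\int
\frac{|K_n(z,\zeta)|^2}{K_n(\zeta,\zeta)}\,
\frac{d\nu_n(z)}{|\zeta-z|}\,dA(\zeta).
$$
Since $\int|\Delta\chi|\,dA\lesssim\eta^{-2}$,
Proposition~\ref{kernel}(iii) bounds the first term on the right of
\eqref{split} by $C\eta^{-2}(\delta R+C_\delta\log R)$, for any
$\delta>0$.

We split $\mathcal E$ at $|\zeta-z|=r/\sqrt R$. For larger distances we
use that $|K_n(z,\zeta)|^2K_n(\zeta,\zeta)^{-1}d\nu_n(z)$ is a probability
measure. This part is $O(\sqrt R/\eta)$. For smaller distances we use
$|K_n(z,\zeta)|^2\leq K_n(z,z)K_n(\zeta,\zeta)$ and integrate first in
$\zeta$. This part is $O\big((\eta r)^{-1}\cdot r/\sqrt R\cdot R\big)
=O(\sqrt R/\eta)$ as well.

Combine these bounds with \eqref{smooth} and divide by $R$. Then let
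$n\to\infty$, $R\to\infty$, $\delta\to0$ and $\eta\to0$, in this order.
\end{proof}

The next lemma transfers sampling and interpolation to interior limits.

\begin{lemma}\label{limits}
Let $\Gamma$ be an interior limit of a separated family $(\Lambda_n)$ at
$(n_k,a_k)$.

(i) If $(\Lambda_n)$ is a \mz\ family, then $\Gamma$ is sampling for
$A^2_\alpha(\bD)$.

(ii) Let $\Lambda_k'\subseteq\Lambda_{n_k}$ be uniformly interpolating for
$\cP_{n_k}$. Suppose that, for each $r<1$ and large $k$, the set
$\Lambda_k'$ contains all $\lambda\in\Lambda_{n_k}$ with
$[a_k,\lambda]\leq r$. Then $\Gamma$ is interpolating for
$A^2_\alpha(\bD)$.
\end{lemma}

\begin{proof}
For (i), apply \eqref{mz} to the polynomials of Lemma~\ref{interior}(ii).
For (ii), take finitely supported data on $\Gamma$. Choose
$p_k\in\cP_{n_k}$ such that $U_kp_k$ takes these values at the
corresponding points of $\varphi_k(\Lambda_k')$ and $p_k$ vanishes on the
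rest of $\Lambda_k'$. By Proposition~\ref{kernel}(ii) we can keep
$\|U_kp_k\|$ below a fixed multiple of the weighted $\ell^2$-norm of the
data. A weak limit of $U_kp_k$ solves the interpolation problem on
$\Gamma$ with the same bound. General data follow by weak compactness.
\end{proof}

We shall apply this to large boxes. Given $\cQ_{n_k}(\theta_k,k)$ with
$n_k\geq k^2$, define its \emph{central point} $a_k$ by
$\Phi(a_k)=(1-\sqrt k/n_k)e^{i(\theta_k+\pi k/n_k)}$. Then
$n_k(1-|\Phi(a_k)|)\to\infty$. By \eqref{koebe}, every hyperbolic disk
with center $a_k$ and fixed radius lies in the box for large $k$.

\begin{proof}[Proof of Theorem~\ref{main1}, necessity]
Let $(\Lambda_n)$ be a \mz\ family.

\emph{Separation.} By Proposition~\ref{kernel}(ii) and (iv), each disk
$B(z,c_0\rho_n(z))$, $z\in\clO$, contains a bounded number of points of
$\Lambda_n$. So the family is a finite union of separated families. For
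small $\eta$ let $\Lambda_n'$ be a maximal subset of $\Lambda_n$ that is
separated with constant $\eta$. Assign to each $\lambda\in\Lambda_n$ a
point $\lambda'\in\Lambda_n'$ with
$|\lambda-\lambda'|\leq2\eta\rho_n(\lambda)$. Each $\lambda'$ is used a
bounded number of times. By Cauchy's estimate and
Proposition~\ref{kernel}(i),
$$
\sum_{\lambda\in\Lambda_n}\rho_n(\lambda)^\gamma|p(\lambda)-p(\lambda')|^2
\leq C\eta^2\|p\|^2 ,
$$
with $C$ independent of $\eta$. Thus $(\Lambda_n')$ is a \mz\ family for
small $\eta$. From now on we assume that $(\Lambda_n)$ itself is
separated, with lower bound $A$ in \eqref{mz}.

\emph{Interior density.} Lemma~\ref{limits}(i), Theorem~\ref{seip} and
Lemma~\ref{unif}(i) give $\Di^->(\alpha+1)/2$.

\emph{Boundary density.} Define $\mathcal T:\pln\to\ell^2(\Lambda_n)$ by
$\mathcal Tp=(p(\lambda)k_n(\lambda,\lambda)^{-1/2})_\lambda$. We claim
that there is $R_0$ such that, for large $n$, each set
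$\Lambda_n\cap\cQ_n(\theta,R_0)$ supports a unit vector $c$ with
$\|\mathcal T^*c\|^2\leq A/2$. If not, there are boxes
$\cQ_{n_k}(\theta_k,k)$ with $n_k\geq k^2$ on which $\mathcal T^*$ is
bounded below by $(A/2)^{1/2}$. By duality the points in these boxes are
uniformly interpolating. By Lemma~\ref{limits}, an interior limit at the
central points is then both sampling and interpolating. This contradicts
Theorem~\ref{seip}.

Let $\Pi$ be the orthogonal projection onto the range of $\mathcal T$. The
vector $c$ satisfies $\|\Pi c\|^2\leq A^{-1}\|\mathcal T^*c\|^2\leq1/2$.
As $I-\Pi$ is positive,
\begin{equation}\label{surplus}
\sum_{\lambda\in\Lambda_n\cap\cQ_n(\theta,R_0)}(1-\Pi_{\lambda\lambda})
\geq\langle(I-\Pi)c,c\rangle\geq\frac12 .
\end{equation}
Now apply Proposition~\ref{dim} to
$\nu_n=\sum_\lambda k_n(\lambda,\lambda)^{-1}\delta_\lambda$. For this
measure $\sigma_n(\{\lambda\})=\Pi_{\lambda\lambda}$. A box
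$\cQ=\cQ_n(\theta,R)$ contains $\lfloor R/R_0\rfloor$ disjoint boxes of
size $R_0$, so \eqref{surplus} yields
$$
\#(\Lambda_n\cap\cQ)\geq\sigma_n(\cQ)+\tfrac12\lfloor R/R_0\rfloor .
$$
Therefore $\Db^-\geq1+1/(2R_0)$.
\end{proof}

\section{Uniform interpolation}

For interpolation, a deficit of points plays the role of the surplus
\eqref{surplus}.

\begin{proof}[Proof of Theorem~\ref{main2}, necessity]
Let $(\Lambda_n)$ be a uniform interpolating family. For
$\lambda\in\Lambda_n$ there is $p_\lambda\in\pln$ with
$p_\lambda(\lambda)=k_n(\lambda,\lambda)^{1/2}$ and
$\|p_\lambda\|^2\leq C_0$ that vanishes on the rest of $\Lambda_n$.
Proposition~\ref{kernel}(i), applied to the single point $\lambda$, and
Cauchy's estimate show that the family is separated. Then
Lemma~\ref{limits}(ii), Theorem~\ref{seip} and Lemma~\ref{unif}(i) give
$\Di^+<(\alpha+1)/2$.

We claim that there is $R_0$ such that, for large $n$ and every $\theta$,
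some $q\in\pln$ satisfies
\begin{equation}\label{deficit}
q|_{\Lambda_n}=0,\qquad\|q\|=1,\qquad
\int_{\cQ_n(\theta,R_0)}|q|^2d\mu\geq\frac12 .
\end{equation}
Otherwise this fails for a sequence of boxes $\cQ_{n_k}(\theta_k,k)$ with
$n_k\geq k^2$. Let $\Gamma$ be an interior limit at the central points.
Since $\Gamma$ is interpolating, a nonzero $f\in A^2_\alpha(\bD)$ vanishes
on it: if $\lambda_0\in\Gamma$, interpolate the indicator of $\lambda_0$
and multiply by $u-\lambda_0$. Let $p_k$ be as in
Lemma~\ref{interior}(ii). The normalized values of $p_k$ on
$\Lambda_{n_k}$ tend to zero in $\ell^2$. After subtracting an
interpolating polynomial we obtain $q_k$ with $q_k|_{\Lambda_{n_k}}=0$ and
$U_kq_k\to f$. Then $q_k/\|q_k\|$ satisfies \eqref{deficit} in the $k$-th
box for large $k$, a contradiction.

Fix $t>0$ and put
$\nu_n=\mu+t\sum_\lambda k_n(\lambda,\lambda)^{-1}\delta_\lambda$.
Proposition~\ref{dim} applies, by Proposition~\ref{kernel}(i). Testing
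$K_n(\lambda,\lambda)$ with $p_\lambda$ gives
$\sigma_n(\{\lambda\})\geq t/(t+C_0)$. The polynomial in \eqref{deficit}
has norm $1$ in $L^2(\nu_n)$, so $K_n(z,z)\geq|q(z)|^2$. Consequently
$$
\sigma_n(\cQ_n(\theta,R))\geq\frac t{t+C_0}\,
\#(\Lambda_n\cap\cQ_n(\theta,R))+\tfrac12\lfloor R/R_0\rfloor .
$$
Hence $\Db^+\leq(1+C_0/t)(1-1/(2R_0))$. Letting $t\to\infty$ we obtain
$\Db^+<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}, sufficiency]
By duality and Proposition~\ref{kernel}(ii), we must show that the
functionals
$$
\ell(p)=\sum_{\lambda\in\Lambda_n}c_\lambda\rho_n(\lambda)^{\gamma/2}
p(\lambda),\qquad p\in\pln,
$$
satisfy $\|\ell\|\gtrsim\|c\|_2$. Suppose that, along a sequence
$n\to\infty$, we have $\|c\|_2=1$ and $\|\ell\|\leq\epsilon_n\to0$. Write
$\ell(p)=\int p\bar f\,d\mu$ with $\|f\|\leq\epsilon_n$.

\emph{Step 1: for every $T$, $\sum_{\lambda\in S_n(T)}|c_\lambda|^2\to0$.}
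Assume that this sum stays bounded below along a subsequence. Put
$W_j(z)=(1+n|\Phi(z)-w_j|)^{-2}$, so that $\sum_jW_j\lesssim1$ on $\clO$.
The numbers
$$
X_j=\sum_\lambda|c_\lambda|^2W_j(\lambda)
+\epsilon_n^{-2}\int|f|^2W_j\,d\mu
$$
then have a bounded sum. Let $Y_j$ be the maximum of $|c_\lambda|^2$ over
$|\Phi(\lambda)-w_j|\leq(T+4)/n$. By separation, $\sum_jY_j\gtrsim1$. So
there are $j$ and $\lambda_0\in\Lambda_n$ with
$|\Phi(\lambda_0)-w_j|\leq(T+4)/n$, $c_{\lambda_0}\neq0$ and
$X_j\lesssim|c_{\lambda_0}|^2$.

Choose $\delta>0$ with $\Db^+<1-3\delta$. Let $b$ be the peak polynomial
of Lemma~\ref{peak} at $\lambda_0$, with degree at most $\delta n$ and
large $M$. Consider the complex measure
$$
\xi_n=\sum_{\lambda\in\Lambda_n}
\frac{c_\lambda\rho_n(\lambda)^{\gamma/2}}
{c_{\lambda_0}\rho_n(\lambda_0)^{\gamma/2}}\,b(\lambda)\,\delta_\lambda .
$$
We have $\xi_n(\{\lambda_0\})=1$. The bound for $X_j$, together with
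\eqref{geo} and \eqref{slow}, gives
$|\xi_n(\{\lambda\})|\lesssim W_j(\lambda)$. By \eqref{count} the measures
$\xi_n$ have bounded variation, and they are tight in the coordinate
\eqref{coord} with $w=w_j$. If $\deg q\leq(1-\delta)n$, then $bq\in\pln$,
and the Cauchy-Schwarz inequality and \eqref{int} give
\begin{equation}\label{small}
\Big|\int q\,d\xi_n\Big|\lesssim\epsilon_nr_j^{-\gamma/2}
\Big(\int|bq|^2W_j^{-1}d\mu\Big)^{1/2}\lesssim\epsilon_n\max_{\clO}|q| .
\end{equation}

Let $1<|\Phi(\zeta)|\leq2$. Lemma~\ref{peak} provides $q$ of degree at
most $(1-\delta)n$ with $q(\zeta)=1$ and
$|q|\lesssim e^{-(1-3\delta)ng(\zeta)}$ on $\clO$. We write
$$
\frac1{\zeta-z}=\frac{q(z)}{\zeta-z}+\frac{1-q(z)}{\zeta-z}
$$
and apply \eqref{small} to the second term, which is a polynomial. The
result is
$$
\Big|\int\frac{d\xi_n(z)}{\zeta-z}\Big|\lesssim
\frac{e^{-(1-3\delta)ng(\zeta)}+\epsilon_n}{d(\zeta)} .
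$$

Now pass to a boundary limit $\Gamma$. The measures $\xi_n$ converge to a
nonzero finite measure $\xi$ on $\Gamma$. Its Cauchy transform
$H(\zeta)=\int(\zeta-z)^{-1}d\xi(z)$ is meromorphic and not identically
zero, and its poles are simple and lie in $\Gamma$. Everywhere we have
$|H(\zeta)|\lesssim1/\dist(\zeta,\Gamma)$. Where $G(\zeta)\geq1$, the last
display and \eqref{slow} give
$|H(\zeta)|\lesssim(2+|\zeta|)^Ce^{-(1-3\delta)G(\zeta)}$. The counting
function of $\Gamma$ grows at most polynomially. So there are arbitrarily
large $r$ for which the circle $|\zeta|=r$ has distance at least $r^{-C}$
from $\Gamma$. On such a circle
$$
\log|H|\leq-(1-3\delta)G+C\log r .
$$
By Jensen's formula, the mean of $\log|H|$ over this circle is at least
$-N(\Gamma,r)-C\log r$. Hence
$N(\Gamma,r)\geq(1-3\delta)N(\omega_\infty,r)-C\log r$. This contradicts
Lemma~\ref{jensen} and completes Step~1.

\emph{Step 2: the remaining points.} By Step~1 there are $T_n\to\infty$,
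$T_n\leq n$, with $\sum_{\lambda\in S_n(T_n)}|c_\lambda|^2\to0$. Put
$\Lambda_n'=\Lambda_n\setminus S_n(T_n)$ and
$m=\lceil n/\sqrt{T_n}\rceil$. Then $n/m\to\infty$, and
$m(1-|\Phi(\lambda)|)\to\infty$ uniformly on $\Lambda_n'$. In particular,
$\dist(\lambda,L_m)\asymp d(\lambda)\asymp\rho_n(\lambda)$ on $\Lambda_n'$.

Map $\Omega_m$ conformally onto $\bD$. The images of the sets $\Lambda_n'$
are uniformly separated, and they satisfy the hypothesis of
Lemma~\ref{unif}(ii). Indeed, by the invariance of $\cW$ it is enough to
consider conformal maps that send a point of $\Lambda_n'$ to $0$, and for
these Lemma~\ref{interior}(i) applies. So there are functions
$F\in A^2_\alpha(\Omega_m)$ of bounded norm with
$\rho_n(\lambda)^{\gamma/2}F(\lambda)=\bar c_\lambda$ on $\Lambda_n'$. By
Lemma~\ref{approx} there are $p\in\pln$ with $\|F-p\|\to0$ and
$\|p\|\lesssim1$. The submean value inequality gives
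$\sum_{\lambda\in\Lambda_n'}\rho_n(\lambda)^\gamma
|F(\lambda)-p(\lambda)|^2\to0$. By Proposition~\ref{kernel}(i), the points
in $S_n(T_n)$ contribute $o(1)$ to $\ell(p)$. Therefore
$$
\ell(p)=\sum_{\lambda\in\Lambda_n'}|c_\lambda|^2+o(1)\to1 ,
$$
whereas $|\ell(p)|\leq\epsilon_n\|p\|\to0$. This contradiction finishes
the proof.
\end{proof}

\section{Families of nearly optimal cardinality}

The two theorems reduce the construction of families to counting.

\begin{proof}[Proof of Corollary~\ref{main3}]
Let $\Lambda$ be a hyperbolically separated sampling set for
$A^2_\alpha(\Omega)$, for instance a sufficiently fine hyperbolic net. For
each $c>0$ its sections
$\Lambda_n^c=\{\lambda\in\Lambda:1-|\Phi(\lambda)|\geq c/n\}$ form a
separated family. By \eqref{koebe} and Theorem~\ref{seip}, this family has
$\Di^->(\alpha+1)/2$. For $c\geq1$, \eqref{count} gives
$\#\Lambda_n^c\lesssim n/c$ and $\Db^+\lesssim1/c$, with constants
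independent of $c$.

(i) Let $\epsilon<1$ and $Z_m=\{\Psi(e^{2\pi ij/m}):1\leq j\leq m\}$. If
$m/n\to\kappa\in(0,\infty)$, these sets form a separated family with
$\Di^\pm=0$ and $\Db^\pm=\kappa$. By Theorem~\ref{main2}, the sets
$Z_{\lceil(1-\epsilon)n\rceil}$ form a uniform interpolating family. By
Theorem~\ref{main1}, the sets
$Z_{\lceil(1+\epsilon/2)n\rceil}\cup\Lambda_n^c$ form a \mz\ family. For
large $c$ they contain at most $(1+\epsilon)n$ points.

(ii) There are $\lfloor n/R\rfloor$ disjoint boxes of size $R$. This gives
$\liminf\#\Lambda_n/n\geq\Db^-$ for every family. On the other hand,
$\lceil n/R\rceil$ such boxes cover all but $O(n/R)$ points of a separated
family, so $\limsup\#\Lambda_n/n\leq\Db^+$. Now apply the two theorems.

(iii) The criterion follows from Theorem~\ref{main1}, and we have seen
that it fails for large $c$. Since $D^-(\Lambda)>0$, the set $\Lambda$
meets every hyperbolic disk of some fixed radius. By \eqref{koebe} this
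implies $\Db^-\gtrsim1/c$, so the criterion holds for small $c$.
\end{proof}

The families $Z_{2n}$, and $\Lambda_n^c$ with large $c$, also show that
neither density condition in Theorem~\ref{main1} implies the other.

\section{Appendix}

We supply the proofs of the two lemmas on densities from Section~2.

\begin{proof}[Proof of Lemma~\ref{unif}]
Let $d\tau=2\pi^{-1}(1-|u|^2)^{-2}dA$ and $l_r(u)=\log^+(r/|u|)$, so that
$\int l_r\,d\tau=-\log(1-r^2)$. For a radial function $\kappa$ write
$(\kappa*v)(a)=\int\kappa([a,u])v(u)\,d\tau(u)$, and put
$A_rv=l_r*v/\int l_r\,d\tau$.

Let $\kappa$ be a radial probability density with compact support. By the
mean value property, $l_r*\kappa=l_r$ except within a bounded hyperbolic
distance of the origin and of the circle $|u|=r$. Near that circle both
functions are $O(1-r)$. The region in question has $\tau$-measure
$O(1/(1-r))$ and contains $O(1/(1-r))$ points of a separated set. Fix a
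continuous density $\kappa_0$ of this kind and put
$v_\Gamma=\sum_{\lambda\in\Gamma}\kappa_0([\cdot,\lambda])$. It follows
that, as $r\to1$ with $s$ fixed,
\begin{equation}\label{avg}
A_rv_\Gamma(a)=D(\Gamma,a,r)+o(1),\qquad
A_rA_sv_\Gamma(a)=A_rv_\Gamma(a)+o(1),
\end{equation}
uniformly in $a$ and in all sets $\Gamma$ with a given separation. The
functions $F_r(\Gamma)=A_rv_\Gamma(0)$ are continuous under local
convergence and uniformly bounded. By \eqref{avg} and compactness,
$$
\Di^-=\liminf_{r\to1}\min_{\cW}F_r,\qquad
\Di^+=\limsup_{r\to1}\max_{\cW}F_r .
$$

(i) Assume that $D^->\theta$ on $\cW$. Then
$\liminf_{s\to1}F_s>\theta$ pointwise on $\cW$. By Fatou's lemma, no
probability measure on $\cW$ gives all $F_s$ an integral at most $\theta$.
By the Hahn-Banach theorem, some convex combination $\sum_ic_iF_{s_i}$ is
therefore at least $\theta+\epsilon$ on $\cW$, with $\epsilon>0$. Since
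$\cW$ is invariant, $\sum_ic_iA_{s_i}v_\Gamma\geq\theta+\epsilon$ on $\bD$
for all $\Gamma\in\cW$. Applying $A_r$ and \eqref{avg}, we obtain
$\Di^-\geq\theta+\epsilon$. The proof for the upper density is the same.

(ii) Choose $s<1$ and $\theta<(\alpha+1)/2$ with $F_s<\theta$ on $\cW$. By
the hypothesis and compactness, $A_sv_{\Gamma_k}\leq\theta$ on $\bD$ for
all large $k$. Move these finite sets by automorphisms so far apart that
the functions $A_sv_{\Gamma_k}$ have disjoint supports and the union
$\Gamma$ is separated. Then $A_sv_\Gamma\leq\theta$, and \eqref{avg} gives
$D^+(\Gamma)\leq\theta$. By Theorem~\ref{seip} the set $\Gamma$ is
interpolating. Its interpolation constant serves for all its subsets and
is invariant under automorphisms.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{jensen}]
Put $s(t)=|\psi^{-1}(t)|$ for $t\geq1$. By quasisymmetry,
$\psi^{-1}(B(0,t))$ lies between two centered disks with radii comparable
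to $s(t)$. Hence
$\omega_\infty(B(0,t))\asymp s(t)\asymp s(2t)$ and $s(t)\gtrsim t^\beta$.
This gives the lower bound for $N(\omega_\infty,r)$. It also gives, for
$0<\eta<1$ and large $r$,
\begin{equation}\label{doubling}
N(\omega_\infty,(1+\eta)r)\leq(1+C\eta)N(\omega_\infty,r).
\end{equation}

Divide the strip $-2\pi R\leq\mathrm{Re}\,\zeta\leq0$ into squares $P_i$
of side $2\pi R$, so that $\omega_\infty(\psi(P_i))=R$. The sets
$\psi(P_i)$ are limits of boxes of size $R$. By \eqref{count}, only
$O(\log R)$ points of $\psi^{-1}(\Gamma)$ lie near the three sides of
$P_i$ that are not on the imaginary axis. Therefore
$$
\Db^--\epsilon_R\leq R^{-1}\#(\Gamma\cap\psi(P_i))\leq\Db^++\epsilon_R ,
$$
where $\epsilon_R\to0$ as $R\to\infty$. By \eqref{qs},
$\max_{P_i}|\psi|\leq(1+\eta)\min_{P_i}|\psi|$ for all but finitely many
$i$. By \eqref{count}, only $O(s(t)/R)$ points of $\Gamma\cap B(0,t)$ lie
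outside the image of the strip. After enlarging $\epsilon_R$, we obtain
$$
\#(\Gamma\cap B(0,t))\leq(\Db^++\epsilon_R)\,
\omega_\infty(B(0,(1+\eta)t))+C_{R,\eta}
$$
and
$$
\#(\Gamma\cap B(0,(1+\eta)t))\geq(\Db^--\epsilon_R)\,
\omega_\infty(B(0,t))-C_{R,\eta} .
$$
Integrate against $dt/t$ and use \eqref{doubling}. Then let $r\to\infty$,
$\eta\to0$ and $R\to\infty$.
\end{proof}

\end{document}
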